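\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Failure of the Weyl law for ECH capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the ECH capacities of a symplectic four-manifold of finite volume do not recover its volume whenever it contains a closed symplectic surface. For the blown-up ball, a case left open by Beiner, they recover the volume of the ball before the blow-up. For complements of curves in projective surfaces we prove that the Weyl law forces the symplectic form to be exact.
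\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper is concerned with the growth of the ECH capacities $c_k(X,\omega)\in[0,\infty]$, which Hutchings defined in \cite{H1} for every symplectic four-manifold. One says that $X$ satisfies the \emph{Weyl law} if
$$\lim_{k\to\infty}\frac{c_k(X)^2}{4k}=\vol(X):=\frac12\int_X\omega\wedge\omega .$$
Cristofaro-Gardiner, Hutchings and Ramos \cite{CHR} proved this for Liouville domains with finite capacities. For closed manifolds Beiner \cite{B} showed that all $c_k$, $k\geq1$, are infinite; as reported there, the case of rational forms was obtained independently by Chen.

Between these two cases lie the non-exact manifolds with finite capacities. The simplest one is the blow-up $X_b=B^4(1)\#\overline{\C P^2}(b)$ of the ball of capacity one, with an exceptional sphere of area $b<1$. In \cite[section 1.2]{B} it is pointed out that the Weyl law is not known for $X_b$, and that the available estimates only place the asymptotic value of $c_k(X_b)^2/2k$ between $1-b^2$ and $1$. The Weyl law predicts $1-b^2$, and by \cite{B} this is the correct value for the alternative capacities of \cite{H3}. We show that for the ECH capacities the answer is the other end of the interval.

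\begin{theorem}\label{ball}
For all $0<b<1$ and all $k$ we have $c_k(X_b)\geq c_k(B^4(1))$. In particular $X_b$ does not satisfy the Weyl law.
\end{theorem}

Combined with the upper bound quoted from \cite{B}, this gives $c_k(X_b)^2/2k\to1$ for every $b$, although $\vol(X_b)\to0$ as $b\to1$. All estimates proved in this paper are lower bounds, and none of them depends on that upper bound.

The excess volume is carried by arbitrarily thin neighbourhoods of the exceptional sphere, and the same happens near any closed symplectic surface. For $k\geq1$, $g\geq0$ and $e\leq0$ let $j_k(g,e)$ be the least positive integer $j$ with
$$|e|\,j(j+1)+(2-2g)\,j\geq 2k .$$
We set $j_k(g,e)=\infty$ if there is no such integer, and also if $e>0$.

\begin{theorem}\label{local}
Let $(X,\omega)$ be any symplectic four-manifold whose interior contains a closed connected embedded symplectic surface of genus $g$, area $a$ and self-intersection number $e$. Then $c_k(X)\geq a\cdot j_k(g,e)$ for all $k\geq 1$. In particular, these capacities are infinite if $e>0$, or if $e=0$ and $g\geq1$.
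\end{theorem}

By \cite{D} every closed symplectic four-manifold contains such a surface with $e>0$. So the theorem of Beiner and Chen is a special case, and it already holds in every neighbourhood of that surface. For the Weyl law we obtain the following.

\begin{corollary}\label{weyl}
A symplectic four-manifold $X$ of finite volume whose interior contains a closed embedded symplectic surface does not satisfy the Weyl law. If the interior contains disjoint connected such surfaces with areas $a_1,\dots,a_n$ and self-intersection numbers $e_1,\dots,e_n<0$, then
$$\liminf_{k\to\infty}\frac{c_k(X)^2}{4k}\geq\vol(X)+\sum_{i=1}^n\frac{a_i^2}{2|e_i|}.$$
\end{corollary}

When $X$ is a blow-up of a manifold $X'$ and the surfaces are the exceptional spheres, the right side equals $\vol(X')$.

These statements follow from one estimate for complements of curves. Let $P$ be a smooth complex projective surface, and let $\NS_{\R}\subset H^2(P;\R)$ be the span of the classes of curves. We identify homology and cohomology by Poincar\'e duality and write $c_1=c_1(TP)$.

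\begin{theorem}\label{main}
Let $\omega$ be a K\"ahler form on $P$ with $[\omega]\in\NS_{\R}$. Let $B=\bigcup B_i$ be a finite union of smooth connected curves which meet $\omega$-orthogonally and without triple points. Then for $k\geq1$
$$c_k(P\setminus B)\geq\inf\Bigl\{\omega\cdot A\;\Big|\;A\in\sum_i\Z[B_i],\ \omega\cdot A>0,\ A\cdot B_i\geq0\ \forall i,\ A^2+c_1\cdot A\geq2k\Bigr\},$$
where $\inf\emptyset=\infty$. If $P\setminus B$ satisfies the Weyl law, then $\omega$ is exact on $P\setminus B$.
\end{theorem}

The right side has the form of Wormleighton's algebraic capacities \cite{W}, except that $A$ has to be supported on $B$. This restriction is what destroys the Weyl law. The idea of producing large capacities from complements of divisors of high degree is due to Beiner and Chen, see \cite{B}. We add such a divisor to $B$, cap off the relevant ECH generator to a closed homology class, and use divisibility to force this class into the lattice spanned by the $B_i$. Our index estimate is modelled on the computation for circle bundles in \cite{NW}. The degree of the divisor grows with $k$, so there is no conflict with \cite{CHR}: the limit in $k$ does not commute with the supremum over Liouville subdomains.

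In subsection 1.1 we collect the facts about ECH that we use. Subsection 1.2 describes the Liouville domain obtained by removing a divisor, 1.3 controls its Reeb orbits under perturbation, and 1.4 contains the index estimate. Section 2 gives the applications: Theorem \ref{main} is proved in 2.1 and 2.2, Theorems \ref{ball} and \ref{local} in 2.3, and Corollary \ref{weyl} in 2.4.

\section{ECH capacities of divisor complements}

\subsection{ECH capacities}
We follow \cite{H1,H2} and use coefficients in $\Z/2$. Let $(Y,\lambda)$ be a closed connected contact three-manifold with nondegenerate contact form, and let $\xi=\ker\lambda$. The group $ECH(Y,\lambda,0)$ is the homology of a complex generated by certain null-homologous orbit sets $\alpha=\{(\alpha_i,m_i)\}$. Here the $\alpha_i$ are distinct simple closed Reeb orbits and the $m_i$ are positive integers. The action of $\alpha$ is $\sum m_i\int_{\alpha_i}\lambda$. For a relative homology class $Z$ of $2$-chains in $Y$ with boundary $\sum m_i\alpha_i$, the ECH index is
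\begin{equation}\label{index}
I(\alpha,Z)=c_\tau(Z)+Q_\tau(Z)+\sum_i\sum_{j=1}^{m_i}\CZ_\tau(\alpha_i^j).
\end{equation}
In this formula $\tau$ is any trivialization of $\xi$ along the orbits, $c_\tau$ is the relative first Chern number of $\xi$, and $\CZ_\tau$ is the Conley--Zehnder index. The term $Q_\tau(Z)$ is the intersection number in $(-1,0]\times Y$ of two representatives of $Z$ whose boundaries are disjoint and consist of $\tau$-parallel copies of the orbits.

There is a map $U$ of degree $-2$ on this group. The number $c_k(Y,\lambda)$ is the infimum of all $L$ for which some class $\zeta$ with $U^k\zeta=[\emptyset]$ is represented by orbit sets of action less than $L$. For degenerate $\lambda$ it is the limit of $c_k(Y,f_\nu\lambda)$, where the $f_\nu\lambda$ are nondegenerate and $f_\nu\to1$.

For a Liouville domain $(W,d\lambda)$ with boundary $Y$ one sets $c_k(W)=c_k(Y,\lambda)$. In this case $[\emptyset]\neq0$. For a general symplectic four-manifold $X$, the capacity $c_k(X)$ is the supremum of $c_k(W)$ over all Liouville domains $W$ which embed symplectically into $X$. (In \cite{H1} the contact form is not required to extend to a primitive; our domains are Liouville in both senses.) We need three properties.

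\begin{itemize}
\item[(E1)] $c_k(B^4(a))=ad$, where $d$ is the least integer $d\geq0$ with $d^2+3d\geq2k$.
\item[(E2)] $c_k$ is nondecreasing in $k$ and under symplectic embeddings. For disjoint open sets $V,V'\subset X$ one has $c_{k+l}(X)\geq c_k(V)+c_l(V')$.
\item[(E3)] If $\lambda$ is nondegenerate, $[\emptyset]\neq0$ and $c_k(Y,\lambda)<L$, then there are an orbit set $\alpha$ of action less than $L$ and a class $Z$ with $I(\alpha,Z)=2k$.
\end{itemize}

The first two are proved in \cite{H1}. For (E3), recall that changing $Z$ by $Z'\in H_2(Y)$ changes the index by $\langle c_1(\xi),Z'\rangle$, and that the complex is graded by the index modulo these numbers. If $U^k\zeta=[\emptyset]\neq0$, then the component of $\zeta$ in degree $2k$ is nonzero. So any cycle representing $\zeta$ contains an orbit set $\alpha$ of that degree, and $Z$ can be adjusted to make the index exactly $2k$.

\subsection{The complement of a divisor as a Liouville domain}
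For the rest of this section let $(P,\omega)$ be a closed symplectic four-manifold. Let $\Delta=\bigcup\Delta_i$ be a connected union of closed connected embedded symplectic surfaces, which meet $\omega$-orthogonally and without triple points. We assume that
\begin{equation}\label{weights}
[\omega]=\sum_i z_i[\Delta_i],\qquad z_i>0 .
\end{equation}
We construct a concave neighbourhood of $\Delta$ in the manner of \cite{GS,LM}, keeping track of its Reeb orbits.

By the symplectic neighbourhood theorem for such configurations (see \cite{GS}), each $\Delta_i$ has a neighbourhood $T_i=\{\mu_i<\delta_0\}$ which is a disc bundle with symplectic fibres. Here $\mu_i\geq0$ vanishes on $\Delta_i$, and the vector field $X_i$ with $\iota_{X_i}\omega=-d\mu_i$ rotates the fibres with period one. Each component of $T_i\cap T_j$ is a Darboux bidisc with coordinates $(w_1,w_2)\in\C^2$, in which
$$\mu_i=\pi|w_1|^2,\qquad\mu_j=\pi|w_2|^2,$$
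and the fibres of $T_i$ and $T_j$ are the discs $\{w_2=\text{const}\}$ and $\{w_1=\text{const}\}$, respectively.

Let $\theta_i$ be the pull-back to $T_i\setminus\Delta_i$ of a connection form on the circle bundle, with $\theta_i(X_i)=1$. We choose it to be the standard angular form in the bidiscs, so that $\theta_i(X_j)=0$ for $j\neq i$. Let $\chi$ be a function with compact support in $[0,\delta_0)$ which equals one on $[0,\delta_0/2]$. Then $-d(\chi(\mu_i)\theta_i)$ extends smoothly over $\Delta_i$ as a Thom form. Put $\beta=\sum z_i\chi(\mu_i)\theta_i$. By \eqref{weights} we have $\omega+d\beta=d\eta$ for a smooth one-form $\eta$ on $P$. Thus
$$\lambda=\eta-\beta$$
is a primitive of $\omega$ on $P\setminus\Delta$, and $\lambda(X_i)=\eta(X_i)-z_i$ where $\mu_i\leq\delta_0/2$.

Fix $\eps\in(0,\frac12]$. Since $X_i$ vanishes along $\Delta_i$, there is $\delta<\delta_0/4$ such that
\begin{equation}\label{residue}
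-\lambda(X_i)\geq(1-\eps)z_i\quad\text{on }\{\mu_i\leq2\delta\}\setminus\Delta,\ \text{for all }i.
\end{equation}
Let $N$ be the set $\bigcup\{\mu_i\leq\delta\}$ with its corners rounded as follows. In each bidisc, the corner of the boundary in the $(\mu_i,\mu_j)$-plane is replaced by a strictly convex arc from $(\delta,2\delta)$ to $(2\delta,\delta)$ which joins the two straight pieces smoothly. Put
$$W=P\setminus\operatorname{int}N,\qquad Y=\partial W .$$
The hypersurface $Y$ is connected because $\Delta$ is. Its characteristic line field, oriented as on the boundary of $W$, is spanned by $-X_i$ away from the arcs. Over the arcs it is spanned by $-(\nu_1X_i+\nu_2X_j)$ with $\nu_1,\nu_2\geq0$. By \eqref{residue} the form $\lambda$ is positive on these vectors, so $(W,\lambda)$ is a Liouville domain.

Every simple closed Reeb orbit $\gamma$ on $Y$ is of one of two types. For each type we specify a framing $\tau$ and an oriented disc $u_\gamma\subset N$ with boundary $-\gamma$.

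\begin{itemize}
\item[(M)] The orbit $\gamma$ is a circle of $-X_i$ in $\{\mu_i=\delta\}$. We let $u_\gamma$ be the fibre disc that it bounds. The framing $\tau$ is the one that pushes $u_\gamma$ to a neighbouring fibre.
\item[(T)] The orbit $\gamma$ lies over an interior point of an arc. It is a time-one orbit of $-(pX_i+qX_j)$ for coprime $p,q\geq1$. If $(w_1,w_2)\in\gamma$, we let $u_\gamma(\zeta)=(\zeta^pw_1,\zeta^qw_2)$ for $|\zeta|\leq1$. The framing $\tau$ is tangent to the torus $\{\mu_i,\mu_j=\text{const}\}$.
\end{itemize}
Over the endpoints of an arc the two descriptions of the framing agree.

\begin{lemma}\label{discs}
The discs have the following properties.
\begin{enumerate}
\item $u_\gamma\cdot\Delta_i\geq0$ for all $i$, and $\int_\gamma\lambda\geq(1-\eps)\sum_iz_i\,(u_\gamma\cdot\Delta_i)$.
\item If $\gamma\neq\gamma'$, then $u_\gamma\cdot u_{\gamma'}\geq0$.
\item Relative to the trivialization along $\gamma$ given by the Reeb vector field and $\tau$, the first Chern number of $u_\gamma^*TP$ is at least one.
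\end{enumerate}
\end{lemma}

\begin{proof}
In case (M) the disc meets $\Delta_i$ once. In case (T) its intersection numbers with $\Delta_i$ and $\Delta_j$ are $p$ and $q$. It meets no other component, so (1) follows from \eqref{residue}.

Two different discs can only meet if they lie in a common bidisc, where both are holomorphic for the standard complex structure. Each disc lies in the closure of an orbit of a subgroup $\{(\zeta^p,\zeta^q)\}$ with $p,q\geq0$, and this orbit meets $Y$ in a single circle. Hence different discs have only isolated intersections, which count positively. This proves (2).

In case (M) the framing extends to a nowhere vanishing normal field along the disc, while $X_i$ is tangent to the disc and has one positive zero. So the Chern number is one. In case (T) the boundary trivialization of $\det_{\C}TP$ is homotopic to $X_i\wedge X_j$. This is a constant multiple of $w_1w_2\,\partial_{w_1}\wedge\partial_{w_2}$ and vanishes to order $p+q$ on the disc.
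\end{proof}

\subsection{Reeb orbits of nearby contact forms}
The form $\lambda$ is degenerate, so (E3) has to be applied to perturbations of it. The first part of the next lemma is the argument of Shub and Sullivan \cite{SS}.

Near a simple closed orbit $\gamma$ of $\lambda$ there are coordinates $(t,x_1,x_2)\in S^1\times D^2$ on $Y$ with $\gamma=\{x=0\}$, which induce the framing $\tau$, and in which the Reeb vector field is a positive multiple of
\begin{equation}\label{shear}
\partial_t+s(x_1)\,\partial_{x_2},\qquad s(0)=0 .
\end{equation}
Indeed, away from the closed arcs we use a local trivialization of the circle bundle, and $s=0$. Over a point of a closed arc we let $x_1$ be a parameter on the boundary curve in the $(\mu_i,\mu_j)$-plane, and $(t,x_2)$ linear coordinates on the torus with $\partial_t$ tangent to $\gamma$. In both cases the circles $\{x_1=0,\ x_2=\text{const}\}$ are closed Reeb orbits of $\lambda$.

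\begin{lemma}\label{perturb}
Let $f_\nu\to1$ in $C^\infty$, and fix $\gamma$ and an integer $M\geq1$. There is a neighbourhood $V$ of $\gamma$ such that, for large $\nu$, the simple closed Reeb orbits $\alpha\subset V$ of $f_\nu\lambda$ which wind at most $M$ times around $S^1$ satisfy:
\begin{enumerate}
\item $\alpha$ winds exactly once around $S^1$, so it is the graph of a loop $x_\alpha(t)$;
\item for $\alpha\neq\alpha'$ the loop $x_\alpha-x_{\alpha'}$ has winding number zero;
\item $\CZ_\tau(\alpha^j)\leq1$ for $1\leq j\leq M$, provided that $f_\nu\lambda$ is nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\kappa>0$ with $e^{\kappa M}-1<\frac12$. After replacing $x_2$ by a small positive multiple of itself, we have $|s'|<\kappa/2$ in \eqref{shear} on a solid torus $S^1\times D'$, where $D'$ is a round disc about the origin. For large $\nu$ the Reeb trajectories of $f_\nu\lambda$ in $V=S^1\times D'$ solve an equation $\dot x=v_\nu(t,x)$ whose right side is $\kappa$-Lipschitz in $x$. Let $y(t)$ be the difference of two solutions in $V$, or a solution of the equation linearized along one of them. By Gronwall's inequality,
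\begin{equation}\label{gronwall}
|y(t)-y(0)|\leq\tfrac12|y(0)|\qquad(0\leq t\leq M).
\end{equation}

If $x(t)$ has period $d\leq M$, apply this to $y(t)=x(t+1)-x(t)$. The vectors $y(0),\dots,y(d-1)$ sum to zero, so \eqref{gronwall} forces $y(0)=0$. This proves (1). By \eqref{gronwall} a nonzero $y(t)$ stays in an open half-plane, which proves (2). For the same reason the linearized flow along $\alpha^j$ turns every vector by less than a quarter turn. Hence $\CZ_\tau(\alpha^j)\in\{-1,0,1\}$.
\end{proof}

\subsection{The index estimate}
The point of the next proposition is that $A$ lies in the \emph{integral} span of the components of $\Delta$.

\begin{proposition}\label{key}
If $c_k(W)<L$, then there is a class $A\in\sum_i\Z[\Delta_i]$ with
$$A\cdot\Delta_i\geq0\ \text{ for all }i,\qquad(1-\eps)\,\omega\cdot A\leq L,\qquad A^2+c_1\cdot A\geq2k .$$
\end{proposition}

\begin{proof}
Choose nondegenerate forms $f_\nu\lambda$ with $f_\nu\to1$ in $C^\infty$. For large $\nu$, (E3) gives orbit sets $\alpha_\nu$ of action less than $L$ and classes $Z_\nu$ with $I(\alpha_\nu,Z_\nu)=2k$.

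The periods of closed orbits have a uniform positive lower bound. After passing to a subsequence, the number of orbits in $\alpha_\nu$ and their multiplicities are therefore constant, and each orbit converges to a cover of a simple closed orbit of $\lambda$. We apply Lemma \ref{perturb} to these finitely many limit orbits, with $M$ larger than all multiplicities and covering degrees. By part (1) all covering degrees are one. Let $\gamma_1,\dots,\gamma_n$ be the limit orbits, each orbit of $\alpha_\nu$ contributing according to its multiplicity. Then
\begin{equation}\label{action}
\sum_{l=1}^n\int_{\gamma_l}\lambda\leq L .
\end{equation}
Fix a large $\nu$. By \eqref{index} and Lemma \ref{perturb}(3),
\begin{equation}\label{relative}
2k\leq c_\tau(Z_\nu)+Q_\tau(Z_\nu)+n .
\end{equation}

Close to each $\gamma_l$ choose two closed orbits $\gamma_l',\gamma_l''$ of $\lambda$ of the form $\{x_1=0,\ x_2=\text{const}\}$, in such a way that all $2n$ of them are distinct. Take two representatives of $Z_\nu$ as in the definition of $Q_\tau$, in a collar of $Y$ in $W$. Move their boundaries to $\sum\gamma_l'$ and $\sum\gamma_l''$ by linear homotopies in the $x$-coordinates. We obtain surfaces $S',S''\subset W$.

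The contribution of these homotopies to the intersection number is the total change in the pairwise winding numbers of the boundary circles. These winding numbers vanish at the start, by Lemma \ref{perturb}(2) and the definition of $\tau$-parallel copies. They also vanish at the end. Hence
$$S'\cdot S''=Q_\tau(Z_\nu).$$
Over the collar, $TP$ is the sum of $\xi$ and a complex line bundle trivialized by the Reeb vector field. So the first Chern number of $TP$ on $S'$, relative to the trivialization of Lemma \ref{discs}(3), equals $c_\tau(Z_\nu)$.

Now cap off and define
$$A=\Bigl[S'+\sum_lu_{\gamma_l'}\Bigr]=\Bigl[S''+\sum_lu_{\gamma_l''}\Bigr]\in H_2(P;\Z).$$
The two classes agree because $u_{\gamma_l'}$ and $u_{\gamma_l''}$ are both joined to $u_{\gamma_l}$ by a continuous family of our discs. The collar retracts to $Y\subset N$, and $N$ retracts to $\Delta$. Therefore $A$ lies in the image of $H_2(\Delta;\Z)$, which is $\sum\Z[\Delta_i]$.

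Since $S'$ is disjoint from $\Delta$, we have $A\cdot\Delta_i=\sum_lu_{\gamma_l}\cdot\Delta_i\geq0$. By \eqref{weights}, Lemma \ref{discs}(1) and \eqref{action},
$$(1-\eps)\,\omega\cdot A=(1-\eps)\sum_iz_i\,(A\cdot\Delta_i)\leq L .$$
Finally, Lemma \ref{discs}(2) and (3) give
$$A^2=S'\cdot S''+\sum_{l,l'}u_{\gamma_l'}\cdot u_{\gamma_{l'}''}\geq Q_\tau(Z_\nu),\qquad c_1\cdot A\geq c_\tau(Z_\nu)+n .$$
Adding these and using \eqref{relative}, we get $A^2+c_1\cdot A\geq2k$.
\end{proof}

\section{Application: the Weyl law and exactness}

\subsection{Complements of curves in projective surfaces}
We now choose the divisor so that the only short vectors in its integral span are supported on $B$.

\begin{proof}[Proof of the inequality in Theorem \ref{main}]
Suppose that $c_k(P\setminus B)<L$, and fix $\eps\in(0,\frac12]$. Let $\Lambda\subset\NS_{\R}$ be the lattice of divisor classes, and put $\Lambda_B=\sum\Z[B_i]\subset\Lambda$.

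The class $[\omega]$ lies in the ample cone, which is open in $\NS_{\R}$. Hence so does $[\omega]-z\sum[B_i]$ for some $z>0$. Choose a rational simplicial subcone of the ample cone which contains this class in its interior. This gives very ample classes $H_1,\dots,H_r\in\Lambda$ which form a basis of $\NS_{\R}$, and numbers $h_j>0$, with
\begin{equation}\label{ample}
[\omega]=z\sum_i[B_i]+\sum_jh_jH_j .
\end{equation}
The intersection form on $\NS_{\R}$ is nondegenerate, so the set
$$\mathcal F=\{A\in\Lambda\mid0\leq A\cdot H_j\leq2L/h_j\ \text{ for }j=1,\dots,r\}$$
is finite. In the finitely generated abelian group $\Lambda/\Lambda_B$, a given nonzero element is not divisible by $n!$ once $n$ is large. Therefore we can choose an integer $m\geq1$ with
\begin{equation}\label{divisible}
\mathcal F\cap(\Lambda_B+m\Lambda)\subset\Lambda_B .
\end{equation}

By Bertini's theorem there are smooth connected curves $D_j$ in the classes $mH_j$ such that $B\cup D_1\cup\dots\cup D_r$ has simple normal crossings. This union is connected because the $D_j$ are ample.

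A positive transverse intersection of two symplectic surfaces can be made $\omega$-orthogonal by an isotopy of one of them through symplectic surfaces. The isotopy is supported near the intersection point and creates no new intersections \cite[Lemma 2.3]{G}. We apply this at each point where some $D_j$ meets another component, always moving one of the $D_j$. The result is a configuration $\Delta\supset B$ as in subsection 1.2. By \eqref{ample} it satisfies \eqref{weights}, with weight $z$ on each $B_i$ and weight $h_j/m$ on $D_j$.

The associated Liouville domain $W$ lies in $P\setminus B$, so $c_k(W)<L$. Proposition \ref{key} gives a class $A\in\Lambda_B+m\Lambda$ with
$$A\cdot B_i\geq0,\qquad A\cdot H_j\geq0,\qquad\omega\cdot A\leq\frac L{1-\eps}\leq2L,\qquad A^2+c_1\cdot A\geq2k .$$
Pair \eqref{ample} with $A$. All terms are nonnegative, so $h_j\,(A\cdot H_j)\leq2L$ for each $j$. Thus $A\in\mathcal F$, and \eqref{divisible} shows that $A\in\Lambda_B$.

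Since $k\geq1$ we have $A\neq0$. So some $A\cdot H_j$ is positive, and $\omega\cdot A>0$. The infimum in the theorem is therefore at most $L/(1-\eps)$. It remains to let $\eps\to0$ and to let $L$ decrease to $c_k(P\setminus B)$.
\end{proof}

\subsection{The Weyl law forces exactness}
The remaining statement of Theorem \ref{main} comes from the equality case of the Hodge index inequality.

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume the Weyl law for $P\setminus B$, that is, $c_k(P\setminus B)^2=(2k+o(k))\,[\omega]^2$. By the inequality just proved there are classes $A_k\in\Lambda_B$ with
$$\omega\cdot A_k>0,\qquad(\omega\cdot A_k)^2\leq(2k+o(k))\,[\omega]^2,\qquad A_k^2+c_1\cdot A_k\geq2k .$$
Write $A_k=s_k[\omega]+R_k$ with $\omega\cdot R_k=0$. Then $s_k>0$ and $s_k^2[\omega]^2\leq2k+o(k)$. By the Hodge index theorem, $\|R\|^2=-R^2$ defines a norm on the orthogonal complement of $[\omega]$ in $\NS_{\R}$. For a constant $K$ independent of $k$ we get
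$$2k\leq s_k^2[\omega]^2-\|R_k\|^2+K(s_k+\|R_k\|).$$
It follows first that $\|R_k\|=o(\sqrt k)$, and then that $s_k^2[\omega]^2=2k+o(k)$. Hence $A_k/s_k\to[\omega]$, so $[\omega]$ lies in the real span of the $[B_i]$. These classes restrict to zero on $P\setminus B$, and so $\omega$ is exact there.
\end{proof}

\subsection{Neighbourhoods of symplectic surfaces}
Let $C$ be a closed connected surface of genus $g$ with an area form $\sigma$ of total area $a$. Let $\pi:E\to C$ be a Hermitian line bundle of degree $e$. Choose a connection form $\theta$ on its circle bundle, with integral one over the fibres and $d\theta=-(e/a)\pi^*\sigma$. Let $\mu(v)$ be the area of the disc of radius $|v|$ in a fibre. For $t>0$ with $a-et>0$, the disc bundle
$$E_t=\{\mu<t\},\qquad\omega=\pi^*\sigma+d(\mu\theta),$$
is a symplectic manifold whose fibres have area $t$.

\begin{proposition}\label{bundle}
For all $k\geq1$ we have $c_k(E_t)\geq(a-et)\,j_k(g,e)$.
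\end{proposition}

\begin{proof}
The symplectic cut at $\mu=t$ is the ruled surface $P=\mathbb P(E\oplus\C)$ with a circle-invariant K\"ahler form. We have $E_t=P\setminus B$, where $B$ is the section at infinity. The classes of $B$ and of a fibre span $H^2(P;\R)$, so Theorem \ref{main} applies. Moreover
$$B^2=-e,\qquad c_1\cdot B=2-2g-e,\qquad\omega\cdot B=a-et>0 .$$
The classes which enter the infimum are therefore the $A=j[B]$ with
$$j\geq1,\qquad-ej\geq0,\qquad-e\,j(j+1)+(2-2g)\,j\geq2k .$$
If there is such a $j$, the least one is $j_k(g,e)$. If there is none, then $j_k(g,e)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
The interior of $X_b$ is the disc bundle $E_t$ with $g=0$, $e=-1$, $a=b$ and $t=1-b$. Thus $a-et=1$, and $j_k(0,-1)$ is the least $j$ with $j^2+3j\geq2k$. By (E1) this number is $c_k(B^4(1))$, which proves the inequality. Consequently
$$\liminf_{k\to\infty}\frac{c_k(X_b)^2}{4k}\geq\frac12>\frac{1-b^2}2=\vol(X_b).\qedhere$$
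\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By the symplectic neighbourhood theorem, $E_t$ embeds into $X$ for all small $t$. Apply (E2) and Proposition \ref{bundle}, and let $t\to0$.
\end{proof}

\subsection{The excess volume}
For a symplectic four-manifold $V$ put $v(V)=\liminf_{k}c_k(V)^2/4k$. As in \cite[section 8]{H1}, disjoint open subsets $V_1,\dots,V_p\subset X$ satisfy
\begin{equation}\label{superadd}
v(X)\geq v(V_1)+\dots+v(V_p).
\end{equation}
To see this, choose finite numbers $0<v_i<v(V_i)$, and put $w=\sum v_i$ and $k_i=\lfloor kv_i/w\rfloor$. Then (E2) gives, for large $k$,
$$c_k(X)\geq\sum_ic_{k_i}(V_i)\geq\sum_i2\sqrt{k_iv_i}=(2+o(1))\sqrt{kw}.$$
Hence $v(X)\geq w$, and \eqref{superadd} follows.

\begin{proof}[Proof of Corollary \ref{weyl}]
Suppose first that the interior of $X$ contains a closed connected symplectic surface with $e\geq0$. Then $j_k(g,e)\geq k$. By Theorem \ref{local} we get $c_k(X)\geq ak$, so $v(X)=\infty$ and the Weyl law fails.

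It remains to prove the stated inequality for disjoint surfaces $C_1,\dots,C_n$ with $e_i<0$. Let $\eps>0$. By the Vitali covering theorem, applied in Darboux charts, the complement of these surfaces contains finitely many disjoint closed symplectic balls of total volume at least $\vol(X)-\eps$. By (E1), $v$ equals the volume on each ball.

Choose pairwise disjoint open neighbourhoods $V_i$ of the $C_i$ which miss the balls, and let $g_i$ be the genus of $C_i$. Since $j_k(g_i,e_i)^2/k\to2/|e_i|$, Theorem \ref{local} applied to $V_i$ gives $v(V_i)\geq a_i^2/(2|e_i|)$. By \eqref{superadd},
$$v(X)\geq\vol(X)-\eps+\sum_{i=1}^n\frac{a_i^2}{2|e_i|}.$$
As $\eps$ was arbitrary, this completes the proof.
\end{proof}

\end{document}
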